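\documentclass[11pt,a4paper,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gE}{\gamma_{\rm E}}

\begin{document}

\title{Complete leading-order damping rate of a hard photon
in a weakly magnetized hot medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the leading-order damping rates of both transverse photon modes in a
hot electron-positron plasma, for every propagation angle and throughout the
weak-field range $eB\lesssim e^2T^2$. A light-cone sum rule is shown to hold in
each Landau level of the resummed fermion propagator. It gives the soft
contribution as a digamma function, to all orders in the field component along
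the photon, and the separation scale cancels against the hard contribution. The
collinear contribution is reduced to one linear equation that contains both field
components, the thermal masses and the full scattering kernel. At generic angles
it produces an $\mathcal O[(eB)^2]$ correction larger than the soft one by a factor
$1/e^2$. For photon momenta $p\gg T$ we evaluate this correction in closed form for
each mode, to next-to-leading logarithmic accuracy. It is positive and different
for the two modes.
\end{abstract}

\maketitle

\section{Introduction}

Hot electron-positron plasmas threaded by magnetic fields occur around magnetars
and in the engines of gamma ray bursts~\cite{Uzdensky}. The quark-gluon plasma of
a noncentral heavy ion collision is magnetized as well~\cite{Skokov}. In both
systems the photon damping rate fixes the opacity and, by detailed balance, the
emissivity.

Without a field the rate is known. Compton scattering and pair creation give a
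hard part and a hard-thermal-loop (HTL) resummed soft part~\cite{Kapusta,Thoma}.
The soft part can be found from a light-cone sum rule~\cite{BB,Ghiglieri}.
Collinear processes enter at the same order~\cite{AGKZ} and require the
Landau-Pomeranchuk-Migdal (LPM) resummation, which was carried out by Arnold,
Moore and Yaffe (AMY)~\cite{AMY1,AMY2}. At high energy, LPM rates are known to
next-to-leading logarithmic (NLL) accuracy~\cite{BKnll,AD}.

In a field, separate pieces of the rate have been studied. Ghosh, Karmakar and
Mustafa~\cite{GKM} computed a soft contribution numerically to
$\mathcal O[(eB)^2]$ for $\sqrt{eB}<eT$. Their result depends on a separation scale
$\Lambda$, lies below the thermal value, and is nearly equal for the two modes.
Wang and Shovkovy~\cite{WS} summed over Landau levels at one loop, without
collisions. Baier and Katkov~\cite{BK} combined multiple scattering with a
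transverse field for polarized photons in cold matter. The work closest to ours is
that of Zakharov~\cite{Zakharov}, who added the transverse Lorentz force to the
collinear thermal rate. He summed over polarizations, evaluated the rate in the
oscillator approximation with the transport coefficient as an input, and took the
$2\leftrightarrow2$ processes to be field independent. A recent LPM study of
virtual photons~\cite{BRS} keeps the field in the medium response but not in the
emission vertex.

Here we derive the complete leading-order rate in the whole field range of
Ref.~\cite{GKM}. To our knowledge three ingredients are new. The first is an exact
sum rule for the HTL fermion propagator in a magnetic field, a propagator
constructed by Elmfors~\cite{Elmfors}. It extends Refs.~\cite{BB,Ghiglieri} and
gives the field dependence of the $2\leftrightarrow2$ rate. The second is an LPM
equation that includes the field component along the photon, which is needed to
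cover all angles. The third is the NLL value of the $\mathcal O[(eB)^2]$ term for each
mode, which the oscillator approximation leaves undetermined.

Section~\ref{sec:setup} identifies the momentum regions that contribute.
Section~\ref{sec:prop} treats fermion propagation in these regions, and
Sec.~\ref{sec:im} derives the imaginary part of the photon self-energy. The rates
are presented in Sec.~\ref{sec:res} and summarized in Sec.~\ref{sec:con}.

\section{Setup}
\label{sec:setup}

Consider a QED plasma at zero chemical potential, with electron mass much smaller
than $eT$. The asymptotic fermion mass, the Debye mass and the asymptotic photon
mass are
\begin{equation}
m^2=\frac{e^2T^2}{4},\qquad m_D^2=\frac{e^2T^2}{3},\qquad
m_\gamma^2=\frac{e^2T^2}{6},
\end{equation}
and $\alpha=e^2/4\pi$. The photon momentum $\bm p$ points along $z$, and
$\bm B=B(0,-\sin\theta_p,\cos\theta_p)$. We write
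\begin{equation}
\beta=eB\cos\theta_p,\qquad F=eB\sin\theta_p ,
\end{equation}
so that $F\hat{\bm x}$ is the Lorentz force on a charge moving with the photon.

Reflection in the plane of $\bm p$ and $\bm B$, combined with charge conjugation,
is a symmetry of the medium. The transverse modes are therefore linearly polarized.
With the labels of Ref.~\cite{GKM}, they have $\bm\epsilon_\sigma=\hat{\bm x}$ and
$\bm\epsilon_\delta=\hat{\bm y}$. Their damping rates are
\begin{equation}
\gamma_{i}=-\frac{1}{2p}\im\Pi_i ,\qquad i=\sigma,\delta ,
\end{equation}
where $\Pi_i$ is the on-shell retarded self-energy of the mode. Thus $2\gamma_i$ is
the absorption rate minus the emission rate.

We take $e\to0$ at fixed $p/T$, with $eB\lesssim e^2T^2$. At $B=0$ the leading
order, $e^4T$ up to a logarithm, comes from a hard, a soft and a collinear
region~\cite{AMY1}. The field matters in a region if the momentum it transfers
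during the process is comparable to the transverse momenta involved. This gives
the following power counting.
\begin{enumerate}
\item The Larmor radius of a thermal particle is at least of order $1/(e^2T)$, far
above the screening length. The Fermi distribution $n_F$, the three masses and the
rate of soft scattering~\cite{AGZ},
\begin{equation}
C(k_\perp)=\frac{e^2T\,m_D^2}{k_\perp^2(k_\perp^2+m_D^2)} ,
\label{kernel}
\end{equation}
keep their thermal values. Exchanges with $k_\perp\lesssim e^2T$ are modified, but
they do not resolve the neutral pair to which the photon couples.

\item In the hard region a fermion with transverse momentum above $\Lambda$ is
exchanged, where $eT\ll\Lambda\ll T$. The field enters through $eB/\Lambda^2$ and
can be dropped.

\item In the collinear region the transverse momenta are $q\sim eT$ and the
formation time is $t_f\sim1/(e^2T)$. Hence $\beta$ matters at $\beta\sim e^2T^2$,
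while $F$ matters already at $F\sim e^3T^2$. We keep both to all orders. For larger
$F$ one has $q\sim(FT)^{1/3}$, $t_f\sim(T/F^2)^{1/3}$ and $\gamma\sim\alpha/t_f$.
The conditions $q\ll T$ and $t_f\gg1/m_D$, on which the LPM resummation rests, hold
in the whole range.

\item In the soft region one fermion has momentum of order $eT$, and the field
enters through $\beta/m^2$ and $F/m^2$. We keep $\beta$ to all orders and drop $F$.
If $F<e^{5/2}T^2$, this is allowed because $F/m^2\to0$. If $F>e^{5/2}T^2$, the error
is at most of the size of the soft term, $e^4T\ln(1/e)$, whereas the collinear term
is at least of order $e^{11/3}T$.
\end{enumerate}
The relative error of the total rate therefore vanishes as $e\to0$, uniformly in
$B$ and $\theta_p$. As at $B=0$, this statement rests on perturbative power
counting.

\section{Fermion propagation in a hot magnetized medium}
\label{sec:prop}

The chiralities $s=\pm1$ decouple. Let $\bm\pi=-i\bm\nabla-e\bm A$, and write
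$v_\pm=v_x\pm iv_y$ for any vector. Since $[\pi_x,\pi_y]=i\beta$, we have
$\pi_\pm\pi_\mp=\pi_\perp^2\pm\beta$.

\subsection{Soft fermion propagator and its sum rule}

The gauge covariant HTL action~\cite{BP,BI} gives, for $s=+1$ and to all orders in
the background field~\cite{Elmfors},
\begin{equation}
S^{-1}=\omega-\bm\sigma\cdot\bm\pi-\frac{m^2}{2}
\left\langle\frac{1-\bm\sigma\cdot\bm v}{\omega-\bm v\cdot\bm\pi}\right\rangle ,
\end{equation}
where the brackets denote an average over unit vectors $\bm v$. We shall need it
for $F=0$ on the line $\omega=\pi_z\equiv\ell$. There
\begin{equation}
S^{-1}(\ell)=\begin{pmatrix}-A&-\pi_-+C_-\\-\pi_++C_+&2\ell-D\end{pmatrix},
\qquad
\{A,C_\pm,D\}=\frac{m^2}{2}\big\langle\{1-v_z,\,v_\pm,\,1+v_z\}R\big\rangle ,
\label{Sinv}
\end{equation}
with $R=[\ell(1-v_z)-\bm v_\perp\cdot\bm\pi_\perp]^{-1}$.

Rotations of the vector $\bm\pi_\perp$ are generated by $\pi_\perp^2/2\beta$. They
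leave $A$ and $D$ invariant, and $C_\pm$ transform like $\pi_\pm$. So $A$ and $D$
preserve the Landau level and $C_\pm$ shift it as $\pi_\pm$ do, and
Eq.~\eqref{Sinv} splits into $2\times2$ blocks. We label a block by the eigenvalue
$\lambda$ of $\pi_+\pi_-$ in its lower component. The block with $\lambda=0$, when
present, has no upper component. For $s=-1$ the two spin components exchange roles,
so in general
\begin{equation}
\lambda=(2n+1)|\beta|+s\beta,\qquad n=0,1,2,\dots
\label{levels}
\end{equation}
Let $S_\lambda(\ell)$ be the diagonal element of $S$ with $\sigma_z=-s$ in this
block, and let $\rho_\lambda(\ell)=-\im S_\lambda(\ell+i0)/\pi$. The integral of
$\rho_\lambda$ follows from two properties.

First, for $\im\ell>0$,
\begin{equation}
\frac{S^{-1}-(S^{-1})^\dagger}{2i}=\im\ell\left[1-\sigma_z+\frac{m^2}{2}
\big\langle(1-\bm\sigma\cdot\bm v)(1-v_z)R^\dagger R\big\rangle\right].
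\end{equation}
This is positive definite, because $1-\bm\sigma\cdot\bm v$ is nonnegative and
annihilates a given state for at most one $\bm v$. Each block is thus invertible,
and $S_\lambda$ is analytic with negative imaginary part in the upper half plane.
By the Herglotz representation theorem $\rho_\lambda\ge0$, and
$\int d\ell\,\rho_\lambda=\lim_{y\to\infty}iyS_\lambda(iy)$ if this limit is finite.

Second, the entries of Eq.~\eqref{Sinv} are simple at $\ell=iy$, $y\to\infty$.
\begin{enumerate}
\item The operator $iy(1-v_z)R$ has norm at most one and tends strongly to the
identity for $v_z\neq1$. Dominated convergence gives $iyA\to m^2/2$.
\item If $\vartheta$ is the polar angle of $\bm v$, then
$\|v_\pm R\|\le\cot(\vartheta/2)/y$. This is integrable over the sphere, so
$C_\pm=\mathcal O(1/y)$.
\item In the $n$th level, any component $t$ of $\bm\pi_\perp$ has the bounded
probability density $|\varphi_n(t)|^2$ of an oscillator eigenstate. Therefore
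\[
|\langle n|R|n\rangle|\le[y(1-v_z)v_\perp]^{-1/2}\int dt\,|\varphi_n(t)|^2|t|^{-1/2}.
\]
The angular singularity $\vartheta^{-3/2}$ is integrable over the sphere, so
$D=\mathcal O(y^{-1/2})$.
\end{enumerate}
Inverting the block gives $S_\lambda=A/[A(2\ell-D)+\lambda+\mathcal O(1/y)]$ for
$\lambda>0$, and $S_0=1/(2\ell-D)$. In both cases
\begin{equation}
\int_{-\infty}^{\infty}d\ell\,\rho_\lambda(\ell)=\frac12\,\frac{m^2}{m^2+\lambda}.
\label{sumrule}
\end{equation}
This sum rule is exact in the HTL theory for every $\beta/m^2$. As a check, let
$m\to0$. Only $\lambda=0$ survives, with weight $1/2$. This is the free lowest
Landau level moving against the photon, whose spectral function
$\delta(\omega+\pi_z)$ becomes $\delta(2\ell)$.

\subsection{Collinear fermion pair}

A hard fermion moving along $z$ has $\sigma_z=s$ and energy close to its
longitudinal momentum $\ell$. States with $\ell<0$ belong to the Dirac sea. We use
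the gauge $eA_z=Fx$, $e\bm A_\perp=\beta\,\hat{\bm z}\times\bm x_\perp/2$.
Eliminating the small spinor component produces the term
$\pi_{-s}(2\ell)^{-1}\pi_{s}$, so the one-particle Hamiltonian is
\begin{equation}
h_\ell=\ell+\frac{\pi_\perp^2-s\beta+m^2}{2\ell}-Fx+\phi(t,\bm x_\perp).
\label{h}
\end{equation}
Here $\phi=e(a^0-a^z)$ is the fluctuating soft field on the line $z=t$. The
neglected terms, including the shift of $\ell$ by $Fx$ in the denominator, are of
relative order $q^2/\ell^2$.

Absorption of the photon takes $\ell$ to $\ell'=\ell+p$. We define
\begin{equation}
u=\frac{\ell+\ell'}{p},\qquad M=-\frac{\ell\ell'}{p}=\frac p4(1-u^2).
\end{equation}
Pair creation corresponds to $|u|<1$ and inverse bremsstrahlung to $|u|>1$. The
particle-hole amplitude evolves with $h_{\ell'}$ on its left and $h_\ell$ on its
right. The photon has no transverse momentum, so the amplitude is a Schwinger phase
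$\exp[i\beta\,\bm x_\perp\times\bm x'_\perp/2]$ times a function of
$\bm b=\bm x'_\perp-\bm x_\perp$. (Cross products of transverse vectors denote the
$z$ component.) The same reduction is used for an exciton in a magnetic
field~\cite{GD}. With $\bm q=-i\bm\nabla_b$, left and right multiplication by
$\bm\pi_\perp$ act on the function of $\bm b$ as
\begin{equation}
\bm Q'=\bm q-\frac\beta2\hat{\bm z}\times\bm b,\qquad
\bm Q=\bm q+\frac\beta2\hat{\bm z}\times\bm b .
\end{equation}

The field $\phi$ is Gaussian, with transverse spectrum \eqref{kernel} and
correlation time $1/m_D\ll t_f$. In a time $\Delta t$ the factor
$\exp\{-i\int dt\,[\phi(\bm x'_\perp)-\phi(\bm x_\perp)]\}$ then averages to
$e^{-V(b)\Delta t}$, where
\begin{equation}
V(b)=\int\frac{d^2k_\perp}{(2\pi)^2}C(k_\perp)\big(1-e^{i\bm k_\perp\cdot\bm b}\big)
=2\alpha T\left[K_0(m_Db)+\ln\frac{m_Db}{2}+\gE\right].
\label{V}
\end{equation}
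This average is the ladder resummation of Ref.~\cite{AMY1}. It commutes with the
Schwinger phase. Measured from the photon energy, the pair Hamiltonian is
\begin{equation}
H_s=\frac{Q'^2-s\beta+m^2}{2\ell'}-\frac{Q^2-s\beta+m^2}{2\ell}
-\frac{m_\gamma^2}{2p}-Fb_x-iV(b)\equiv\frac{\cK_s}{2M}.
\end{equation}
With $L_z=\bm b\times\bm q$ and $\mu^2=m^2-Mm_\gamma^2/p=m^2(5+u^2)/6$, this gives
\begin{equation}
\cK_s=q^2+\mu^2+\frac{\beta^2b^2}{4}+\beta(uL_z-s)-2MFb_x-2iMV(b).
\label{K}
\end{equation}

\section{Imaginary part of the photon self-energy}
\label{sec:im}

\subsection{Soft and hard parts}

Let the photon turn a soft fermion of energy $\omega$ and longitudinal momentum
$\ell$ into a hard one. Energy conservation sets $\omega=\ell$ up to
$\mathcal O(e^2T)$. The transverse states of the hard fermion can then be summed by
completeness, which leaves a trace over soft Landau levels with density
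$|\beta|/2\pi$. The vertex $\bm\sigma\cdot\bm\epsilon$ connects $\sigma_z=-s$ to
$\sigma_z=s$ with unit modulus for either polarization. The statistical factor is
$n_F(0)-n_F(p)=\frac12\tanh\tau$, where $\tau=p/2T$. Either fermion line can be the
soft one, which gives a factor of two. The golden rule yields
\begin{equation}
2\gamma_{\rm soft}=\frac{e^2}{2p}\tanh\tau\;\frac{|\beta|}{2\pi}
\sum_{s,n}\int d\ell\,\rho_\lambda(\ell).
\end{equation}
By Eq.~\eqref{levels}, the value $\lambda=0$ occurs once and each value $2n|\beta|$
with $n\ge1$ occurs twice. Put $\xi=m^2/2|\beta|$ and cut off the sum at
$\lambda=\Lambda^2\gg m^2,|\beta|$. Equation~\eqref{sumrule} gives
\begin{equation}
\gamma_{\rm soft}=\frac{\alpha m^2}{4p}\tanh\tau
\Bigg[\frac1{2\xi}+\sum_{n=1}^{\Lambda^2/2|\beta|}\frac1{n+\xi}\Bigg]
=\frac{\alpha m^2}{4p}\tanh\tau\left[\ln\frac{\Lambda^2}{m^2}+\Phi(\xi)\right],
\label{soft}
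\end{equation}
where
\begin{equation}
\Phi(\xi)=\ln\xi-\psi(\xi)-\frac1{2\xi}
=\int_0^\infty\frac{2t\,dt}{(t^2+\xi^2)(e^{2\pi t}-1)} .
\label{Phi}
\end{equation}
Here $\psi$ is the digamma function, and the last form is Binet's formula. For
$\beta=0$ and $p\gg T$, Eq.~\eqref{soft} is the soft rate of Ref.~\cite{Thoma}.

The hard part does not depend on the field, so it is the known $B=0$ rate minus
Eq.~\eqref{soft} at $\beta=0$. The $2\leftrightarrow2$ emission rate of
Ref.~\cite{AMY2}, Eqs.~(1.2) and (1.3), is
$\nu_e=(\alpha m^2/p)\,n_F(p)[\ln(2pT/m^2)+2C_{2\leftrightarrow2}(p/T)]$. The
function $C_{2\leftrightarrow2}$ is computed there and tends to $-0.3615$ for
$p\gg T$. Detailed balance gives $\gamma=\nu_e(e^{p/T}-1)/4$, and hence
\begin{equation}
\gamma_{\rm hard}=\frac{\alpha m^2}{4p}\tanh\tau
\left[\ln\frac{2pT}{\Lambda^2}+2C_{2\leftrightarrow2}(p/T)\right].
\label{hard}
\end{equation}

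\subsection{Collinear part}

The photon vertex follows by shifting $\bm\pi_\perp$ by the photon field in
$\pi_{-s}(2\ell)^{-1}\pi_s$. The middle factor carries $\ell$ if the photon is
inserted on the left, and $\ell'$ if it is inserted on the right. In the relative
coordinate the vertex is
\begin{equation}
-e\left[\frac{\epsilon_{-s}q_s}{2\ell}+\frac{\epsilon_sq_{-s}}{2\ell'}\right]
\delta^2(\bm b)=\frac{e\,w}{2M},\qquad
w=\big(u\,\bm\epsilon\cdot\bm q+is\,\bm\epsilon\times\bm q\big)\delta^2(\bm b).
\label{w}
\end{equation}
The statistical factor is
\begin{equation}
N(u)=n_F(\ell)-n_F(\ell')=\frac{\sinh\tau}{\cosh\tau+\cosh\tau u},
\end{equation}
and linear response gives
\begin{equation}
2\gamma^{\rm col}=\frac{e^2}{2p}\sum_s\int\frac{d\ell}{2\pi}\,
\frac{N(u)}{4M^2}\;2\re\int_0^\infty dt\,\langle w|e^{-iH_st}|w\rangle .
\label{lin}
\end{equation}
Let $\Psi_s$ be the decaying solution of $\cK_s\Psi_s=w$. The time integral equals
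$-2iM\langle w|\Psi_s\rangle$, and Eq.~\eqref{K} implies
$\im\langle w|\Psi_s\rangle=2M\int d^2b\,V|\Psi_s|^2$. The reflection $b_y\to-b_y$
shows that the integrand is even in $u$. Using $d\ell=p\,du/2$ we obtain
\begin{equation}
\gamma^{\rm col}=\alpha\sum_s\int_0^\infty du\,N(u)\int d^2b\,V(b)\,|\Psi_s(\bm b)|^2 .
\label{col}
\end{equation}
This is positive, and it converges at small $b$, where $\Psi_s\sim1/b$ and
$V\sim b^2\ln(1/b)$. At $u=1$ one has $\cK_s=Q^2-s\beta+m^2\ge m^2$, so the
integrand is finite there. The strip in which $\ell$ is soft thus has vanishing
weight, and Eq.~\eqref{soft} is not counted twice.

When $\beta$ is negligible, the terms linear in $s$ cancel. In terms of
\begin{equation}
j_k=\frac1{2M}\im\langle\partial_k\delta^2|\cK^{-1}|\partial_k\delta^2\rangle ,
\qquad k=x,y,
\end{equation}
Eq.~\eqref{col} becomes
\begin{equation}
\gamma^{\rm col}_\sigma=2\alpha\int_0^\infty du\,N\,(u^2j_x+j_y),\qquad
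\gamma^{\rm col}_\delta=2\alpha\int_0^\infty du\,N\,(j_x+u^2j_y).
\label{pol}
\end{equation}
At $F=0$ this is the AMY rate. The polarization weights agree with those found by
Hauksson and Gale~\cite{HG} for an anisotropic plasma without a field.

\subsection{Collinear term of $\mathcal O[(eB)^2]$}

Terms odd in $F$ vanish under $\bm b\to-\bm b$, and terms odd in $\beta$ cancel in
the sum over $s$. By Sec.~\ref{sec:setup}, the $\beta^2$ term is smaller than the
$F^2$ term by a factor of order $e^2\cot^2\theta_p$. For $\sin\theta_p\gg e$ we may
therefore use Eq.~\eqref{pol}.

Write $\cK=\cK^{(0)}-2MFb_x$, with $\cK^{(0)}=-\nabla^2+U$ and $U=\mu^2-2iMV$. Then
$(\cK^{(0)})^{-1}\partial_k\delta^2=-b_k\,g(b)/2\pi b^2$, where
\begin{equation}
g''-g'/b=Ug,\qquad g(0)=1,\qquad g(\infty)=0 .
\label{g}
\end{equation}
At second order the resolvent acts between two copies of $b_xb_k\,g/b^2$. If
$\varphi$ is the azimuth of $\bm b$, the angular factor is $(1+\cos2\varphi)/2$ for
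$k=x$ and $\sin(2\varphi)/2$ for $k=y$. Only the partial waves $l=0,2$ occur. Let
$\chi_l$ be the regular, decaying solution of
\begin{equation}
-\chi_l''-\frac{\chi_l'}{b}+\Big(\frac{l^2}{b^2}+U\Big)\chi_l=g,
\qquad\text{and let}\qquad A_l=\int_0^\infty b\,db\,g\,\chi_l .
\label{chi}
\end{equation}
No complex conjugate appears, because $\cK^{(0)}$ is symmetric. The angular
integrals give the $F^2$ terms
\begin{equation}
j_x^{(2)}=\frac{MF^2}{8\pi}\im(2A_0+A_2),\qquad
j_y^{(2)}=\frac{MF^2}{8\pi}\im A_2 .
\label{j2}
\end{equation}
These hold for any $p/T$, with the full kernel and the thermal masses.

\section{Results}
\label{sec:res}

\subsection{Total rate}

In the sum of Eqs.~\eqref{soft}, \eqref{hard} and \eqref{col} the scale $\Lambda$
cancels. The leading-order rate for $eB\lesssim e^2T^2$ and any angle is
\begin{align}
\gamma_i={}&\frac{\pi\alpha^2T^2}{4p}\tanh\frac{p}{2T}
\left[\ln\frac{2p}{\pi\alpha T}+2C_{2\leftrightarrow2}\Big(\frac pT\Big)
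+\Phi\Big(\frac{\pi\alpha T^2}{2|eB\cos\theta_p|}\Big)\right]\nonumber\\
&+\alpha\sum_{s=\pm}\int_0^\infty du\,N(u)\int d^2b\,V(b)\,
\big|\cK_s^{-1}w_i\big|^2 ,
\label{total}
\end{align}
where $w_i$ is the source \eqref{w} with $\bm\epsilon=\bm\epsilon_i$.

By Eq.~\eqref{Phi}, $\Phi$ is positive and decreasing. The first line therefore
grows strictly with $|eB\cos\theta_p|$. Its weak-field expansion follows from
\begin{equation}
\Phi=\frac{(eB\cos\theta_p)^2}{3m^4}-\frac{2(eB\cos\theta_p)^4}{15m^8}+\dots
\end{equation}
The correction found in Ref.~\cite{GKM} has the opposite sign. The soft propagator
used there feels the field only through its self-energy, so it lacks the Landau
quantization from which $\Phi$ arises.

\subsection{Correction of $\mathcal O[(eB)^2]$ for $p\gg T$}

For $p\gg T$ the factor $N(u)$ becomes the step function $\Theta(1-u)$, and pair
creation with $M\gg T$ dominates. Define $\hat q_0=\alpha Tm_D^2$, and let $\cL$ be
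the large solution of
\begin{equation}
\cL=2-\gE+\frac12\ln\frac{6p\cL}{\pi T}.
\label{L}
\end{equation}
Appendix~\ref{app} solves Eqs.~\eqref{g} and \eqref{chi} in powers of $1/\cL$, with
the result
\begin{equation}
\im A_l=\frac{2a_l}{M\hat q_0\cL}
\left[1+\frac{\kappa_l-\frac12\ln(M/p)}{\cL}+\mathcal O(\cL^{-2})\right],
\label{ImA}
\end{equation}
\begin{equation}
a_0=\frac14,\quad \kappa_0=1,\quad a_2=\frac34-\ln2,\quad
a_2\kappa_2=\frac{\pi^2}{6}-\frac34-\frac{\ln2}{2}-\ln^22 .
\label{consts}
\end{equation}
The thermal masses and the region $|M|\lesssim T$ give corrections suppressed by
powers of $T/p$. We insert Eq.~\eqref{ImA} in Eqs.~\eqref{j2} and \eqref{pol}, and
use
\[
\int_0^1du\,\ln\frac{1-u^2}{4}=-2,\qquad
\int_0^1du\,u^2\ln\frac{1-u^2}{4}=-\frac89 .
\]
The overall factor is $\alpha F^2/12\pi\hat q_0=B^2\sin^2\theta_p/4\pi T^3$, from
which the coupling has dropped out. Writing $\gamma_i=\gamma_{\rm th}+\gamma_i^B$,
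we find
\begin{align}
\gamma^B_\sigma&=\frac{B^2\sin^2\theta_p}{4\pi T^3\cL}
\left[7-8\ln2+\frac{E+7/3}{\cL}+\mathcal O(\cL^{-2})\right],\label{gs}\\
\gamma^B_\delta&=\frac{B^2\sin^2\theta_p}{4\pi T^3\cL}
\left[9-8\ln2+\frac{E+6}{\cL}+\mathcal O(\cL^{-2})\right],\label{gd}
\end{align}
where
\begin{equation}
E=\frac{4\pi^2}{3}+\frac12-\frac{38}{3}\ln2-8\ln^22\simeq1.036 .
\end{equation}
The brackets are $1.455+3.369/\cL$ and $3.455+7.036/\cL$. A weak field thus
\emph{increases} the damping of both modes. The splitting is of the same size as
the correction itself,
\begin{equation}
\gamma_\delta-\gamma_\sigma=\frac{B^2\sin^2\theta_p}{2\pi T^3\cL}
\left[1+\frac{11}{6\cL}+\mathcal O(\cL^{-2})\right].
\end{equation}

The leading logarithm can be checked independently. Its polarization average is
proportional to $a_0+a_2=1-\ln2$. Expanding the oscillator formulas (47)--(49) of
Ref.~\cite{Zakharov} to order $F^2$ at zero mass gives, in the same normalization,
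\[
\int_0^\infty dt\left[\frac{t/2-\tanh(t/2)}{\sinh^2t}
+\frac{\tanh^2(t/2)}{2\sinh t}\right]=\Big(\frac34-\ln2\Big)+\frac14 .
\]

To leading logarithm $\gamma_{\rm th}=(3\alpha/16)(\hat q_0\cL/p)^{1/2}$. The
parameter of the field expansion is therefore $F^2p^{1/2}/(\hat q_0\cL)^{3/2}$, and
Eqs.~\eqref{gs} and \eqref{gd} require it to be small. This is a much stronger
condition than $\sqrt{eB}<eT$. For the values $T=0.5$~GeV, $p=3$~GeV and
$eB=m_\pi^2/4$ used in Ref.~\cite{GKM}, one has $\cL\simeq3.2$ and the parameter is
roughly $50\sin^2\theta_p$. Such fields call for Eq.~\eqref{total}.

\subsection{The range $e^3T^2\ll eB\sin\theta_p\lesssim e^2T^2$}

Here $q^2\sim(FT)^{2/3}\gg m^2,|\beta|$. The collinear term dominates, and
$\cK\to q^2-2MFb_x$, which describes synchrotron processes. The propagator in a
uniform force field is
\[
\langle\bm b'|e^{-iHt}|\bm b\rangle=\frac{M}{2\pi it}
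\exp\left[\frac{iM(\bm b'-\bm b)^2}{2t}+\frac{iFt(b_x+b_x')}{2}-ict^3\right],
\qquad c=\frac{F^2}{24M}.
\]
We differentiate at $\bm b=\bm b'=0$ and subtract the $F=0$ term, which gives no
absorption. This leaves
\begin{equation}
j_k=\frac1{8\pi}\re\int_0^\infty dt
\left[\frac{1-e^{-ict^3}}{t^2}+6ict\,e^{-ict^3}\delta_{kx}\right]
=(1+2\delta_{kx})\frac{\sqrt3\,\Gamma(2/3)}{16\pi}|c|^{1/3}.
\end{equation}
Equation~\eqref{pol} then gives
\begin{equation}
\begin{Bmatrix}\gamma_\sigma\\ \gamma_\delta\end{Bmatrix}
=\frac{3^{1/6}\Gamma(2/3)}{16\pi}\,\alpha\left(\frac{4F^2}{p}\right)^{1/3}
\int_0^\infty\frac{du\,N(u)}{|1-u^2|^{1/3}}
\begin{Bmatrix}1+3u^2\\ 3+u^2\end{Bmatrix}.
\label{sync}
\end{equation}
For $p\gg T$ one finds $\gamma_\delta/\gamma_\sigma=3/2$ and
$\gamma_\sigma+\gamma_\delta=0.380\,\alpha(F^2/p)^{1/3}$. These are the known
high-energy values for magnetic pair creation in vacuum~\cite{Ritus}, which checks
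both the normalization and the assignment of the modes.

At finite temperature the two rates in Eq.~\eqref{sync} cross exactly once as a
function of $p/T$. Indeed, $\gamma_\sigma-\gamma_\delta$ has the sign of
\begin{equation}
G(\tau)=\int_0^\infty du\,
\frac{\operatorname{sgn}(u-1)\,|u^2-1|^{2/3}}{1+\cosh\tau u/\cosh\tau}.
\end{equation}
The logarithmic derivative of $\cosh\tau u/\cosh\tau$ with respect to $\tau$ is
$u\tanh\tau u-\tanh\tau$, which has the sign of $u-1$. Hence $G$ decreases strictly.
It tends to $+\infty$ as $\tau\to0$ and to a negative constant as $\tau\to\infty$.
The $\sigma$ mode is damped more strongly below the crossing, and the $\delta$ mode
above it. A similar reversal, caused by anisotropic scattering, was seen numerically
in Ref.~\cite{HG}.

\section{Conclusion}
\label{sec:con}

Equation~\eqref{total} gives the leading-order damping rate of each transverse
photon mode for $eB\lesssim e^2T^2$ and all angles, with no separation scale. The
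field component along the photon raises the soft contribution by the function
$\Phi$, which follows from the sum rule \eqref{sumrule}. The perpendicular component
acts through the collinear processes and becomes important already at
$eB\sim e^3T^2$. Well below this scale and for $p\gg T$, it raises the two rates by
the unequal amounts in Eqs.~\eqref{gs} and \eqref{gd}. Well above it, the rates grow
as $(eB\sin\theta_p)^{2/3}$.

Two limitations remain. The NLL formulas are asymptotic in $\ln(p/T)$ and should not
be expected to be accurate when $p$ is only a few times $T$. At intermediate fields
and momenta, numerical values require the solution of $\cK_s\Psi_s=w$, which we have
not computed.

\appendix
\section{Logarithmic expansion of the radial equations}
\label{app}

For $M\gg T$ the relevant separations satisfy $m_Db\ll1$ and $\mu b\ll1$. We drop
$\mu^2$ and expand Eq.~\eqref{V} as
\begin{equation}
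V=\frac{\hat q_0b^2}{4}\ln\frac{b_*^2}{b^2},\qquad
b_*^2=\frac{4\exp(2-2\gE)}{m_D^2}.
\end{equation}
Set $\varpi=e^{-i\pi/4}(M\hat q_0\cL/2)^{1/2}$ and $z=\varpi b^2/2$. With
Eq.~\eqref{L},
\begin{equation}
U=\varpi^2b^2[1+\varepsilon(z)],\qquad \varepsilon=\frac{\Delta-\ln z}{\cL},\qquad
\Delta=\frac12\ln\frac Mp-\gE-\ln2-\frac{i\pi}{4}.
\end{equation}
At each order in $\varepsilon$ the $z$ contour can be rotated to the real axis. With
$\chi_l=X_l/\varpi$, and primes now denoting $d/dz$, Eqs.~\eqref{g} and \eqref{chi}
read
\begin{equation}
g''=(1+\varepsilon)g,\qquad
2z\Big[-X_l''-\frac{X_l'}{z}+\Big(\frac{l^2}{4z^2}+1+\varepsilon\Big)X_l\Big]=g,\qquad
\varpi^2A_l=\int_0^\infty dz\,gX_l .
\end{equation}
At $\varepsilon=0$ the solutions are
\begin{equation}
g=e^{-z},\qquad X_0=\frac12e^{-z},\qquad
X_2=\frac12\left[\Big(1+\frac1z\Big)e^{-z}-K_1(z)\right],
\end{equation}
as substitution shows. We shall use the standard integrals
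\begin{align}
\int_0^\infty dz\,z^{t-1}e^{-z}K_n(z)&=\frac{\sqrt\pi}{2^{t}}
\frac{\Gamma(t+n)\Gamma(t-n)}{\Gamma(t+\frac12)},\label{M1}\\
\int_0^\infty dz\,z^{t-1}K_1^2(z)&=\frac{\sqrt\pi}{4}
\frac{\Gamma(\frac t2+1)\Gamma(\frac t2)\Gamma(\frac t2-1)}{\Gamma(\frac t2+\frac12)} .
\label{M2}
\end{align}
The zeroth-order integrals $a_l=\int dz\,gX_l$ are $a_0=1/4$ and $a_2=3/4-\ln2$. For
the latter, insert a factor $z^\nu$, use Eq.~\eqref{M1} and let $\nu\to0$.

At first order, $\delta g''-\delta g=\varepsilon e^{-z}$ with $\delta g(0)=0$, and
\begin{equation}
\varpi^2\delta A_l=2\int_0^\infty dz\,\big(\delta g\,X_l-z\,\varepsilon X_l^2\big).
\end{equation}
Let $\eta_l''-\eta_l=2X_l$, with $\eta_l$ vanishing at $0$ and at infinity. Two
integrations by parts give
\begin{equation}
\varpi^2\delta A_l=\int_0^\infty dz\,\varepsilon\,W_l,\qquad
W_l=e^{-z}\eta_l-2zX_l^2 .
\label{W}
\end{equation}
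Let $E_1$ be the exponential integral. The identities $(zK_0)''-zK_0=-K_1$ and
$[e^{2z}E_1(2z)]'=2e^{2z}E_1(2z)-1/z$ show that
\begin{equation}
\eta_0=-\frac z2e^{-z},\qquad
\eta_2=zK_0(z)-\frac{e^{-z}}{2}\big[z+\ln2z+\gE+e^{2z}E_1(2z)\big].
\end{equation}
We now verify that, with the constants in Eq.~\eqref{consts},
\begin{equation}
\int_0^\infty dz\,W_l=-a_l,\qquad
\int_0^\infty dz\,W_l\ln z=a_l(\gE+\ln2-\kappa_l).
\label{mom}
\end{equation}
For $l=0$ this is immediate from $W_0=-ze^{-2z}$. For $l=2$, Eqs.~\eqref{M1} and
\eqref{M2} give $\int_0^\infty dz\,(2z)^\nu W_2=\Gamma(1+\nu)\,\mathcal N(\nu)$, where
\begin{align}
\mathcal N(\nu)={}&\frac{(1+\nu)^2}{\nu}r(\nu)-\frac{3+\nu}{4}-\frac1{4(1+\nu)}
-\frac{\psi(1+\nu)+\gE}{4}-\frac{1+Y(\nu)}{2\nu},\\
r(\nu)={}&\frac{\sqrt\pi\,\Gamma(1+\nu)}{2\Gamma(\frac32+\nu)},\qquad
Y(\nu)=2^\nu\Big(1+\frac\nu2\Big)\,r\Big(\frac\nu2\Big)
\frac{\Gamma(1+\frac\nu2)^2}{\Gamma(1+\nu)} .
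\end{align}
Through order $\nu^2$,
\begin{align}
\ln[(1+\nu)^2r(\nu)]&=2\nu\ln2+\Big(1-\frac{\pi^2}{6}\Big)\nu^2,\\
\ln Y(\nu)&=\Big(2\ln2-\frac12\Big)\nu+\Big(\frac38-\frac{\pi^2}{12}\Big)\nu^2 .
\end{align}
It follows that
\begin{equation}
\mathcal N(\nu)=-\Big(\frac34-\ln2\Big)
-\Big(\frac{\pi^2}{6}-\frac34-\frac{\ln2}{2}-\ln^22\Big)\nu+\mathcal O(\nu^2),
\end{equation}
which is Eq.~\eqref{mom} for $l=2$. The first relation in Eq.~\eqref{mom} is also
required by scaling, since a constant $\varepsilon$ only rescales $\varpi^2$. This
checks $\eta_l$.

Equations~\eqref{W} and \eqref{mom} give
\begin{equation}
A_l=\frac{a_l}{\varpi^2}
\left[1+\frac{\kappa_l-\frac12\ln(M/p)+i\pi/4}{\cL}+\mathcal O(\cL^{-2})\right].
\end{equation}
Since $\varpi^{-2}=2i/(M\hat q_0\cL)$, the imaginary part is Eq.~\eqref{ImA}.

The same expansion can be tested at $F=0$. There
$g'(0)=-1-\int_0^\infty dz\,\varepsilon\,e^{-2z}$, so to NLL accuracy
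\begin{equation}
j_x=j_y=\frac{\im[\varpi g'(0)]}{8\pi M}
=\frac1{16\pi}\left[\frac{\hat q_0}{M}
\Big(\cL+\frac12\ln\frac Mp+\frac\pi4\Big)\right]^{1/2}.
\end{equation}
Together with Eq.~\eqref{L}, this reproduces the constant $2-\gE+\pi/4$ of Arnold
and Do\u{g}an~\cite{AD}.

\begin{thebibliography}{99}
\bibitem{Uzdensky} D.~A.~Uzdensky and S.~Rightley, Rep. Prog. Phys. {\bf 77}, 036902 (2014).
\bibitem{Skokov} V.~Skokov, A.~Illarionov and V.~Toneev, Int. J. Mod. Phys. A {\bf 24}, 5925 (2009).
\bibitem{Kapusta} J.~Kapusta, P.~Lichard and D.~Seibert, Phys. Rev. D {\bf 44}, 2774 (1991);
R.~Baier, H.~Nakkagawa, A.~Ni\'egawa and K.~Redlich, Z. Phys. C {\bf 53}, 433 (1992).
\bibitem{Thoma} M.~H.~Thoma, Phys. Rev. D {\bf 51}, 862 (1995), hep-ph/9405309.
\bibitem{BB} D.~Besak and D.~B\"odeker, JCAP {\bf 03}, 029 (2012), arXiv:1202.1288.
\bibitem{Ghiglieri} J.~Ghiglieri, J.~Hong, A.~Kurkela, E.~Lu, G.~D.~Moore and D.~Teaney,
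JHEP {\bf 05}, 010 (2013), arXiv:1302.5970.
\bibitem{AGKZ} P.~Aurenche, F.~Gelis, R.~Kobes and H.~Zaraket, Phys. Rev. D {\bf 58}, 085003 (1998).
\bibitem{AMY1} P.~Arnold, G.~D.~Moore and L.~G.~Yaffe, JHEP {\bf 11}, 057 (2001).
\bibitem{AMY2} P.~Arnold, G.~D.~Moore and L.~G.~Yaffe, JHEP {\bf 12}, 009 (2001), hep-ph/0111107.
\bibitem{BKnll} V.~N.~Baier and V.~M.~Katkov, hep-ph/0002097.
\bibitem{AD} P.~Arnold and \c{C}.~Do\u{g}an, Phys. Rev. D {\bf 78}, 065008 (2008), arXiv:0804.3359.
\bibitem{GKM} R.~Ghosh, B.~Karmakar and M.~G.~Mustafa, arXiv:1911.00744.
\bibitem{WS} X.~Wang and I.~Shovkovy, arXiv:2103.01967.
\bibitem{BK} V.~N.~Baier and V.~M.~Katkov, Phys. Rep. {\bf 409}, 261 (2005), hep-ph/0309211.
\bibitem{Zakharov} B.~G.~Zakharov, arXiv:1609.04324.
\bibitem{BRS} A.~Bandyopadhyay, K.~Redlich and C.~Sasaki, arXiv:2610.18749.
\bibitem{Elmfors} P.~Elmfors, hep-ph/9608271.
\bibitem{AGZ} P.~Aurenche, F.~Gelis and H.~Zaraket, JHEP {\bf 05}, 043 (2002).
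\bibitem{BP} E.~Braaten and R.~D.~Pisarski, Phys. Rev. D {\bf 45}, R1827 (1992).
\bibitem{BI} J.-P.~Blaizot and E.~Iancu, Phys. Rep. {\bf 359}, 355 (2002).
\bibitem{GD} L.~P.~Gor'kov and I.~E.~Dzyaloshinskii, Sov. Phys. JETP {\bf 26}, 449 (1968).
\bibitem{HG} S.~Hauksson and C.~Gale, arXiv:2306.10307.
\bibitem{Ritus} V.~I.~Ritus, J. Sov. Laser Res. {\bf 6}, 497 (1985).
\end{thebibliography}

\end{document}
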